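\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[top=25mm, bottom=30mm, left=23mm, right=23mm]{geometry}

\newtheorem{Def}{\bf Definition}[section]
\newtheorem{Lem}[Def]{\bf Lemma}
\newtheorem{Pro}[Def]{\bf Proposition}
\newtheorem*{claim}{\bf Claim}
\newtheorem{ThmA}{\bf Theorem}
\renewcommand{\theThmA}{\Alph{ThmA}}
\newtheorem{CorA}[ThmA]{\bf Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\id}{\text{\rm id}}
\newcommand{\Tr}{\mathord{\text{\rm Tr}}}
\newcommand{\ctr}{\mathord{\text{\rm ctr}}}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}

\title{\bf A direct proof of Isono's intertwining theorem\\ for type III subalgebras}
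\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ and $B$ be subalgebras with expectation of a $\sigma$-finite von Neumann algebra $M$. Isono proved that Popa's condition $A\preceq_MB$ can always be witnessed by an element which is compatible with suitable modular flows, and that the condition is detected by continuous cores after tensoring with a type III$_1$ factor. We give a short proof of this theorem in full generality. The proof works with the intertwining partial isometry itself. It uses no basic construction, no operator valued weight, and no earlier characterization of $A\preceq_MB$.
\end{abstract}

\section{Introduction}

Popa's \textit{intertwining-by-bimodules} \cite{Po01,Po03} is the standard tool for conjugating a corner of one subalgebra $A$ of a finite von Neumann algebra $M$ into another subalgebra $B$. Houdayer and Isono \cite{HI15} formulated the corresponding condition $A\preceq_MB$ for arbitrary subalgebras with expectation, and extended Popa's analytic criterion to the case where only $A$ is finite. Boutonnet and Houdayer \cite{BH16} characterized $A\preceq_MB$ in terms of the basic construction. More recently, Isono \cite{Is25} obtained an analytic criterion for type III subalgebras by averaging in the basic construction.

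This article concerns the relation between $A\preceq_MB$ and modular theory. Houdayer, Shlyakhtenko, and Vaes \cite{HSV16} showed that intertwining inside the continuous core detects the unitary conjugacy of corners of two states. Isono \cite{Is19} then treated general subalgebras, and applied his result to W$^*$-superrigidity and to free products. Our purpose is to give a simpler proof of his main theorem.

We first fix some terminology. A von Neumann subalgebra $A\subset M$ with unit $1_A$ is \textit{with expectation} if there is a faithful normal conditional expectation $E_A\colon 1_AM1_A\to A$. A faithful $\psi\in M_*^+$ is \textit{preserved by $E_A$} if $1_A$ lies in the centralizer of $\psi$ and $\psi\circ E_A=\psi$ on $1_AM1_A$. The three intertwining conditions below are recalled in Definitions \ref{def plain} and \ref{def modular}.

\begin{ThmA}[{\cite[Theorem A]{Is19}}]\label{thmA}
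Let $A,B$ be possibly non-unital von Neumann subalgebras with expectation of a $\sigma$-finite von Neumann algebra $M$. Fix a faithful normal conditional expectation $E_B\colon 1_BM1_B\to B$ and a faithful state $\varphi\in M_*$ preserved by $E_B$.

Then $A\preceq_MB$ if and only if $(A,\sigma^\psi)\preceq_M(B,\sigma^\varphi)$ for some faithful state $\psi\in M_*$ whose modular action leaves $A$ globally invariant (equivalently, which is preserved by some expectation onto $A$).

Next, let $E_A\colon 1_AM1_A\to A$ be any faithful normal conditional expectation, $\psi\in M_*$ any faithful state preserved by $E_A$, and $N$ any $\sigma$-finite type $\rm III_1$ factor with a faithful state $\omega\in N_*$. Let $\Pi\colon C_{\psi\otimes\omega}(M\ovt N)\to C_{\varphi\otimes\omega}(M\ovt N)$ be the canonical isomorphism of continuous cores. Then the following are equivalent:
\begin{itemize}
\item[$\rm(1)$] $(A,\sigma^\psi)\preceq_M(B,\sigma^\varphi)$;
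\item[$\rm(2)$] $(A,E_A)\preceq_M(B,E_B)$;
\item[$\rm(3)$] $\Pi(C_{\psi\otimes\omega}(A\ovt N))\preceq_{C_{\varphi\otimes\omega}(M\ovt N)}C_{\varphi\otimes\omega}(B\ovt N)$.
\end{itemize}
\end{ThmA}

The two parts together give Isono's characterization by continuous cores. It is false without the factor $N$, see \cite[Theorem 4.9]{HI17}.

\begin{CorA}
In the setting of Theorem \ref{thmA}, $A\preceq_MB$ if and only if condition $(3)$ holds for some choice of $E_A$ and $\psi$.
\end{CorA}

\subsection*{Idea of the proof}

The proof in \cite{Is19} turns an intertwiner for the cores into a positive element of a basic construction. That element is located by a relative commutant computation and controlled by operator valued weights. To recover an intertwiner from it, one proves an equivariant version of \cite[Theorem 4.3]{HI15} and then distinguishes cases according to the types of $A$ and $B$.

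We keep the intertwiner throughout. The cores of $A\ovt N$ and $B\ovt N$ both contain $N$, and the relative commutant of $N$ in the core of $M\ovt N$ is $M$. So it is enough to make the intertwiner commute with $N$. This is done by multiplying it by a partial isometry from the (amplified) core of $B\ovt N$, which is built from the intertwiner's own coefficients. The new intertwiner lies in $M\ovt\B(\ell^2)$, and it still intertwines the unitaries implementing the modular flows. A single comparison lemma for projections (Lemma \ref{comparison lemma}) removes the amplification and gives (1) and (2) at the same time.

The converse implications are immediate once one observes that the expectation required in the definition of $A\preceq_MB$ comes for free (Lemma \ref{witness lemma}). For the first part of the theorem, we write down the expectation $E_A$ by a formula.

Several ingredients come from earlier work. Tensoring with a type III$_1$ factor is Isono's idea, and Lemma \ref{III1 lemma} is a variant of \cite[Lemma 2.3]{Is19}. Connes' converse theorem is used as in \cite{HSV16} and \cite[Theorem 3.9]{Is19}, and the spectral cut-off which makes the resulting weight finite is taken from the latter. Moving $v^*v$ into a centralizer, as we do at the start of Proposition \ref{choice of expectation}, follows \cite[Section 2]{HU15} and \cite[Lemma 3.8]{Is19}. For $A=\C$, Lemma \ref{comparison lemma} is a weak form of \cite[Lemma 2.1]{HU15}, which rests on Kadison's work \cite{Ka82}. Amplifying a corner and cutting by the support of $E_B(v^*v)$ are standard, see \cite[Remark 3.8]{Va07} and \cite[Section 4]{HI15}. None of these results is assumed below. Apart from the elementary theory of von Neumann algebras, we use only the classical facts (T1)--(T6) of Section \ref{Preliminaries}.

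\tableofcontents

\section{Preliminaries}\label{Preliminaries}

Von Neumann algebras are $\sigma$-finite, weights are normal and semifinite, and conditional expectations are faithful and normal. We write $s(\cdot)$ for supports and $x\mu y=\mu(y\,\cdot\,x)$.

\subsection*{Tomita--Takesaki theory and Connes cocycles}

The modular action $\sigma^\mu$ and the centralizer $M_\mu$ of a weight $\mu$ on $M$ are taken in $s(\mu)Ms(\mu)$. For faithful $\varphi$, the continuous core is $C_\varphi(M)=M\rtimes_{\sigma^\varphi}\R$, with canonical unitaries $\lambda_t^\varphi$. We identify all these cores through the canonical isomorphisms and write $C(M)$. In particular, the map $\Pi$ of Theorem \ref{thmA} becomes the identity. As in \cite{FT01}, we put
$$\mu^{it}:=[D\mu:D\varphi]_t\,\lambda_t^\varphi\in C(M).$$
This is a one-parameter unitary group in $s(\mu)C(M)s(\mu)$. It implements $\sigma^\mu$ and does not depend on $\varphi$.

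A \textit{generalized cocycle} for $\sigma^\varphi$ with support $f$ is a $\sigma$-strongly continuous family $(u_t)_{t\in\R}$ in $M$ such that $u_{s+t}=u_s\sigma_s^\varphi(u_t)$, $u_tu_t^*=f$ and $u_t^*u_t=\sigma_t^\varphi(f)$. We will use the following facts; \cite{Ta03} is a general reference for the first four.

\begin{itemize}
\item[(T1)] (Takesaki) Let $\rho\in M_*^+$ be faithful. A unital subalgebra $D\subset M$ is globally $\sigma^\rho$-invariant if and only if there is a $\rho$-preserving conditional expectation onto $D$. In that case the expectation commutes with $\sigma^\rho$, and $\sigma^\rho$ restricts to the modular action of $\rho|_D$. This accounts for the parenthesis in Theorem \ref{thmA}.

\item[(T2)] (Connes \cite[Th\'eor\`eme 1.2.4]{Co72}) For every generalized cocycle $(u_t)_t$ for $\sigma^\varphi$ with support $f$, there is a unique weight $\mu$ with support $f$ such that $u_t\varphi^{it}=\mu^{it}$ for all $t$.

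\item[(T3)] If $v\in M$ is a partial isometry with $v^*v\in M_\mu$, then $(v\mu v^*)^{it}=v\mu^{it}v^*$. Since a weight $\mu$ is determined by $(\mu^{it})_t$, it follows that for weights $\mu,\nu$ and a partial isometry $v\in s(\nu)Ms(\mu)$,
\begin{equation}\label{modular relation}
\nu^{it}v=v\mu^{it}\ \text{ for all }t\quad\Longleftrightarrow\quad vv^*\in M_\nu,\quad v^*v\in M_\mu,\quad vv^*\nu vv^*=v\mu v^*.
\end{equation}

\item[(T4)] Given a conditional expectation $E_B\colon 1_BM1_B\to B$, we regard each weight $\mu$ on $B$ as the weight $\mu\circ E_B(1_B\,\cdot\,1_B)$ on $M$. There is an embedding $C(B)\subset 1_BC(M)1_B$ which extends the inclusion of $B$ and identifies the two meanings of $\mu^{it}$. Moreover $E_B$ extends to a conditional expectation onto $C(B)$.

\item[(T5)] (Connes--Takesaki \cite{CT76}) One has $N'\cap C(N)=\cZ(C(N))$ for every von Neumann algebra $N$; see also the introduction of \cite{Ma23} for this form of the relative commutant theorem. So $N'\cap C(N)=\C$ if $N$ is a type III$_1$ factor.

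\item[(T6)] (Tomiyama \cite{To59}) A subalgebra with expectation of a semifinite von Neumann algebra is semifinite.
\end{itemize}

\begin{Lem}\label{III1 lemma}
Let $N$ be a type $\rm III_1$ factor with a faithful normal state $\omega$. For any $M$, there is an embedding $C(M\ovt N)\subset C(M)\ovt C(N)$ which is the identity on $M\ovt N$ and satisfies $(\mu\otimes\omega)^{it}=\mu^{it}\otimes\omega^{it}$ for all weights $\mu$ on $M$. Moreover
$$N'\cap C(M\ovt N)=M.$$
\end{Lem}
\begin{proof}
Represent $C(M)$ on a Hilbert space $H$, and hence $C_{\varphi\otimes\omega}(M\ovt N)$ on $L^2(\R,H\otimes L^2(N))$, where $\varphi$ is a faithful normal state on $M$. Conjugation by the unitary function $s\mapsto\varphi^{is}\otimes1$ gives the embedding. It carries the dual action to the restriction of $\id\otimes\widehat{\sigma}^\omega$, where $\widehat{\sigma}^\omega$ is the dual action on $C(N)$. By (T5), an element of $N'\cap C(M\ovt N)$ lies in $C(M)\otimes\C$. It is therefore fixed by the dual action, so it lies in $N'\cap(M\ovt N)=M$.
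\end{proof}

\subsection*{Conditional expectations and projections}

The next lemma is the usual normalization of a bimodule map.

\begin{Lem}\label{normalization}
Let $D\subset P$ be a unital inclusion and $\Phi\colon P\to D$ a faithful normal positive $D$-bimodule map. Then there is a conditional expectation $E\colon P\to D$ with $\Phi\circ E=\Phi$.
\end{Lem}
\begin{proof}
The element $c:=\Phi(1)$ is central in $D$. It has support $1$, since $cz=\Phi(z)\neq0$ for every nonzero projection $z\in D$. For $x\geq0$ we have $0\leq\Phi(x)\leq\|x\|c$. So the equation $cE(x)=\Phi(x)$ defines a unital positive $D$-bimodule map $E\colon P\to D$. It is faithful and normal because $\Phi$ is, and $\Phi(E(x))=cE(x)=\Phi(x)$.
\end{proof}

The following comparison lemma is the only place where we distinguish finite from infinite projections.

\begin{Lem}\label{comparison lemma}
Let $\psi\in A_*^+$ and $\rho\in P_*^+$ be faithful, and let $\theta\colon A\to P$ be a unital normal $\ast$-homomorphism with $\sigma_t^\rho\circ\theta=\theta\circ\sigma_t^\psi$ for all $t$. For every nonzero projection $p\in P$, there are projections $e\in A_\psi$ and $q\in\theta(A)'\cap P_\rho$ such that
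$$0\neq\theta(e)q\precsim p\quad\text{in }P.$$
\end{Lem}
\begin{proof}
If $p$ is infinite, there is a nonzero central projection $z$ such that $pz$ is properly infinite with central support $z$. Then $z\sim pz$ by $\sigma$-finiteness, and we take $e=1$, $q=z$.

Suppose that $p$ is finite. Modular actions fix central projections, so we may cut $P$ by the central support of $p$, and then $A$ by the support of $\theta$. Thus $p$ has central support $1$, the algebra $P$ is semifinite, and $\theta$ is an inclusion. Put $Q:=A'\cap P$ and write $\rho=\Tr(h\,\cdot\,)$ for a faithful trace $\Tr$ on $P$.

By (T1) and (T6), $A$ is semifinite. So $\sigma_t^\psi$ is implemented by $k^{it}$ for some nonsingular positive operator $k$ affiliated with $A_\psi\subset P_\rho$. Then $k$ commutes with $h$, and $l^{it}:=k^{-it}h^{it}$ is a one-parameter group in $Q$. Take maximal abelian subalgebras $C_1\subset A$ and $C_2\subset Q$ containing all $k^{it}$ and all $l^{it}$ respectively. Both commute with $h^{it}=k^{it}l^{it}$, so both lie in $P_\rho$. Note that $\cZ(P)\subset C_2$.

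Let $\mathcal S$ be the set of nonzero products $eq$ of projections $e\in C_1$ and $q\in C_2$. We look for $r\in\mathcal S$ with $r\precsim p$. For small $\varepsilon>0$, the projection $r_0:=1_{[\varepsilon,\infty)}(k)\,1_{[\varepsilon,\infty)}(l)$ belongs to $\mathcal S$. It is finite, since $\varepsilon^2\,\Tr(r_0)\leq\rho(r_0)<\infty$.

\begin{claim}
If $r\in\mathcal S$ is not an abelian projection of $P$, there is $r'\in\mathcal S$ with $r'\leq r$ and $r'\precsim r-r'$.
\end{claim}
\begin{proof}[Proof of Claim]
Write $r=eq$. The image of a maximal abelian subalgebra under a surjective normal $\ast$-homomorphism is maximal abelian. Hence $C_1r$ is maximal abelian in $(eAe)q$, and $C_2r$ is maximal abelian in $(qQq)e$.

Suppose that both $C_1r$ and $C_2r$ are central in $rPr$. Then $(eAe)q=C_1r$ is central in $rPr$, so $rPr\subset(eAe)'\cap ePe=Qe$. It follows that $rPr=(qQq)e=C_2r$ is abelian, a contradiction.

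So there is a projection $c\in C_1\cup C_2$ such that $rc$ is not central in $rPr$. The central supports of $rc$ and $r(1-c)$ then overlap. By the comparison theorem, after exchanging $c$ and $1-c$ if necessary, there is a projection $z\in\cZ(P)$ with $0\neq rcz\precsim r(1-c)z$. Take $r':=rcz$.
\end{proof}

Let $\ctr$ be the center valued trace of the finite algebra $(r_0\vee p)P(r_0\vee p)$, whose center we identify with $\cZ(P)$. Since $\ctr(p)$ has support $1$, there are $m\geq1$ and a central projection $z$ with $r_0z\neq0$ and $\ctr(p)\geq2^{-m}z$. Starting from $r_0z$ and applying the claim at most $m$ times, we reach $r\in\mathcal S$ with $r\leq r_0z$ which is either abelian or satisfies $\ctr(r)\leq2^{-m}z\leq\ctr(p)$. In both cases $r\precsim p$, as $p$ has central support $1$.
\end{proof}

\subsection*{Popa's intertwining theory}

Let $A,B\subset M$ be possibly non-unital subalgebras with expectations $E_A,E_B$.

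\begin{Def}[\cite{HI15}]\label{def plain}\upshape
A \textit{witness} for $A\preceq_MB$ is a quadruple $(e,f,\theta,v)$, where $e\in A$ and $f\in B$ are projections, $\theta\colon eAe\to fBf$ is a unital normal $\ast$-homomorphism whose range is with expectation in $fBf$, and $v\in eMf$ is a nonzero partial isometry with $av=v\theta(a)$ for all $a\in eAe$. We write $A\preceq_MB$ if a witness exists.
\end{Def}

We say that $x$ \textit{intertwines $a$ with $b$} if $ax=xb$ and $a^*x=xb^*$. In that case $xx^*$ commutes with $a$, $x^*x$ commutes with $b$, and the polar part of $x$ also intertwines $a$ with $b$. If moreover $x\in M1_B$ and $b\in B$, then $E_B(x^*x)$ commutes with $b$.

To produce a witness, it suffices to check such relations on generators.

\begin{Lem}\label{witness lemma}
Let $e\in A$ be a projection and $x\in eM1_B$ a nonzero element with polar part $v$. Put $f:=s(E_B(x^*x))$. Suppose that $eAe$ is generated by elements which $x$ intertwines with elements of $B$. Then there is a unique map $\theta\colon eAe\to fBf$ with $ax=x\theta(a)$, and $(e,f,\theta,v)$ is a witness for $A\preceq_MB$.
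\end{Lem}
\begin{proof}
For $b\in B$ we have $E_B(b^*x^*xb)=b^*E_B(x^*x)b$, so
\begin{equation}\label{injectivity}
vb=0\iff xb=0\iff fb=0.
\end{equation}
In particular $x=xf$. The pairs $(a,b)\in eAe\oplus fBf$ such that $x$ intertwines $a$ with $b$ form a von Neumann algebra $\mathcal G$ with unit $(e,f)$. By \eqref{injectivity}, the first coordinate map is injective on $\mathcal G$. If $x$ intertwines $a\in eAe$ with $b\in B$, then $f$ commutes with $b$ and $(a,bf)\in\mathcal G$. So the first coordinate map is onto $eAe$. Hence $\mathcal G$ is the graph of a unital normal $\ast$-homomorphism $\theta$, and $av=v\theta(a)$ for $a\in eAe$.

The formula $\Phi(b):=\theta(E_A(vbv^*))$ defines a normal positive $\theta(eAe)$-bimodule map $fBf\to\theta(eAe)$. Suppose that $b\geq0$ and $\Phi(b)=0$, and put $a:=E_A(vbv^*)$. Then $av=v\theta(a)=0$, so $a^2=E_A(avbv^*)=0$. Hence $vb^{1/2}=0$, and $b=0$ by \eqref{injectivity}. Thus $\Phi$ is faithful, and $\theta(eAe)\subset fBf$ is with expectation by Lemma \ref{normalization}.
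\end{proof}

Finally we recall how to pass from $eAe$ to $A$. Put $M^\infty:=M\ovt\B(\ell^2)$, with matrix units $(e_{i,j})_{i,j\geq0}$, and identify $M$ with the corner $M\otimes e_{0,0}$. Let $(e,f,\theta,v)$ be a witness. Choose partial isometries $w_i\in A$ such that $w_0=e$, $w_i^*w_i\leq e$, and $\sum_iw_iw_i^*$ is the central support of $e$ in $A$. Put
\begin{equation}\label{amplification}
w:=\sum_iw_i\otimes e_{0,i},\qquad V:=w(v\otimes1),\qquad\Theta(a):=(\theta\otimes\id)(w^*aw)\quad(a\in A).
\end{equation}
Since $ww^*$ is central in $A$, the map $\Theta\colon A\to B^\infty$ is a normal $\ast$-homomorphism and $aV=V\Theta(a)$ for all $a\in A$. Since $w^*w$ commutes with $vv^*\otimes1$, the element $V$ is a partial isometry. It satisfies $1_AV=V$ and $eV=v$.

\section{Intertwining theory with modular actions}

In this section $M,A,B,E_B$ and $\varphi$ are as in Theorem \ref{thmA}. The labels (1), (2), (3) refer to the conditions in that theorem.

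\subsection*{Intertwining with modular actions and with conditional expectations}

\begin{Def}[{\cite[Definitions 3.4 and 3.7]{Is19}}]\label{def modular}\upshape
Let $E_A$ be an expectation onto $A$, and $\psi\in M_*$ a faithful state preserved by $E_A$.
\begin{itemize}
\item We write $(A,\sigma^\psi)\preceq_M(B,\sigma^\varphi)$ if there are a witness $(e,f,\theta,v)$ with $e\in A_\psi$ and a generalized cocycle $(u_t)_t$ in $B$ for $\sigma^\varphi$ with support $f$ such that, for all $t\in\R$ and $a\in eAe$,
$$vu_t=[D\psi:D\varphi]_t\,\sigma_t^\varphi(v)\quad\text{and}\quad u_t\sigma_t^\varphi(\theta(a))u_t^*=\theta(\sigma_t^\psi(a)).$$
\item We write $(A,E_A)\preceq_M(B,E_B)$ if there are a witness $(e,f,\theta,v)$ and faithful $\psi',\varphi'\in M_*^+$, preserved by $E_A,E_B$ respectively, such that
$$vv^*\in M_{\psi'},\quad v^*v\in M_{\varphi'}\quad\text{and}\quad vv^*\psi'vv^*=v\varphi'v^*.$$
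\end{itemize}
\end{Def}

Inside $C(M)$, the equation for $vu_t$ reads $\psi^{it}v=vu_t\varphi^{it}$. By \eqref{modular relation}, the last display reads $(\psi')^{it}v=v(\varphi')^{it}$. We will verify both conditions through the following lemma.

\begin{Lem}\label{criterion}
Let $E_A$ and $\psi$ be as above. Suppose that there are a projection $e\in A_\psi$, a $\ast$-homomorphism $\theta_0\colon eAe\to B$, a functional $\mu\in B_*^+$ and a nonzero $x\in eM1_B$ such that
$$ax=x\theta_0(a)\quad\text{and}\quad\psi^{it}x=x\mu^{it}\qquad(a\in eAe,\ t\in\R).$$
Then $(1)$ and $(2)$ hold.
\end{Lem}
\begin{proof}
Let $(e,f,\theta,v)$ be the witness given by Lemma \ref{witness lemma}. Since $x$ intertwines $\psi^{it}$ with $\mu^{it}$, so does $v$, and $f\in B_\mu$. Replacing $\mu$ by $f\mu f$, we may assume that $s(\mu)=f$. For $a\in eAe$,
$$v\sigma_t^\mu(\theta(a))=\psi^{it}av\mu^{-it}=\sigma_t^\psi(a)v=v\theta(\sigma_t^\psi(a)).$$
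So $\sigma_t^\mu\circ\theta=\theta\circ\sigma_t^\psi$ by \eqref{injectivity}, and (1) holds with $u_t:=\mu^{it}\varphi^{-it}\in B$.

The functional $\varphi':=\mu+(1-f)\varphi(1-f)$ is faithful and preserved by $E_B$, and $f(\varphi')^{it}=\mu^{it}$. So $\psi^{it}v=v(\varphi')^{it}$, and (2) holds with $\psi'=\psi$.
\end{proof}

\subsection*{Intertwining in continuous cores}

Fix $E_A,\psi,N,\omega$ as in the second part of Theorem \ref{thmA}, and put
$$\cM:=C(M\ovt N),\qquad\cA:=C(A\ovt N),\qquad\cB:=C(B\ovt N).$$
We embed $\cA$ and $\cB$ in $\cM$ by means of $E_A\otimes\id$ and $E_B\otimes\id$. In the picture of Lemma \ref{III1 lemma}, $\cA$ is generated by $A$, $1_AN$ and the elements $1_A\psi^{it}\otimes\omega^{it}$. Here $\psi$ may be replaced by any faithful functional preserved by $E_A$. The same applies to $\cB$. Condition (3) says that $\cA\preceq_{\cM}\cB$.

\begin{Pro}\label{key proposition}
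If $\cA\preceq_{\cM}\cB$, then $(1)$ and $(2)$ hold.
\end{Pro}
\begin{proof}
We work in $\cM^\infty=C(M^\infty\ovt N)$, which contains $N$ unitally and contains $\cB^\infty=C(B^\infty\ovt N)$. Let $\cE$ be the conditional expectation onto $\cB^\infty$ which extends $E_B\otimes\id$.

\medskip\noindent\textbf{Step 1: an intertwiner for all of $\cA$.}
Apply \eqref{amplification} to a witness for $\cA\preceq_{\cM}\cB$, and call the result $(V_0,\Theta_0)$. The nonzero element $\cE(V_0^*V_0)\leq\Theta_0(1_A)$ commutes with $\Theta_0(\cA)$. Take $\varepsilon>0$ such that its spectral projection $F$ for $[\varepsilon,\infty)$ is nonzero. Let $V$ be the polar part of $V_0F$ and put $\Theta:=\Theta_0(\,\cdot\,)F$. Since $V^*V\geq FV_0^*V_0F$, we obtain a unital normal $\ast$-homomorphism $\Theta\colon\cA\to F\cB^\infty F$ and a partial isometry $V\in1_A\cM^\infty F$ with
\begin{equation}\label{unital intertwiner}
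aV=V\Theta(a)\quad(a\in\cA)\qquad\text{and}\qquad\cE(V^*V)\geq\varepsilon F.
\end{equation}

\medskip\noindent\textbf{Step 2: making $V$ commute with $N$.}
For $n\in N$, abbreviate $\Theta(1_An)$ to $\Theta(n)$. Consider
$$\mathcal I:=\{b\in\cB^\infty F\mid nb=b\Theta(n)\text{ for all }n\in N\}.$$
This space is stable under taking polar parts. Since $M^\infty$ commutes with $N$, it contains $\cE(yV)$ for every $y\in1_{B^\infty}M^\infty$.

Let $(b_i)_i$ be a maximal family of nonzero partial isometries in $\mathcal I$ with mutually orthogonal initial projections. It is countable by $\sigma$-finiteness. The projection $r:=F-\sum_ib_i^*b_i$ commutes with $\Theta(N)$, so $\mathcal Ir\subset\mathcal I$, and maximality forces $\mathcal Ir=0$. Hence $\cE(xVr)=0$ for all $x\in\cB^\infty M^\infty$. These $x$ span a $\sigma$-weakly dense subspace of $1_{B^\infty}\cM^\infty$, so we may take $x=V^*$. By \eqref{unital intertwiner}, we get $r=0$.

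Choose isometries $s_i\in\B(\ell^2)$ with mutually orthogonal ranges, and put $W:=\sum_i(1\otimes s_i)b_i$. Then $W\in\mathcal I$ and $W^*W=F$. Replace $V$, $\Theta$, $F$ by $VW^*$, $W\Theta(\,\cdot\,)W^*$, $WW^*$. This preserves \eqref{unital intertwiner}, and now
$$\Theta(n)=nF=Fn\qquad(n\in N).$$
Therefore $V$, $F$ and $\Theta(A)$ commute with $N$. By Lemma \ref{III1 lemma}, applied to $M^\infty$ and to $B^\infty$,
$$V\in M^\infty,\qquad F\in B^\infty,\qquad\Theta(A)\subset B^\infty.$$

\medskip\noindent\textbf{Step 3: the functional on $B^\infty$.}
The elements $U_t:=\Theta(1_A\psi^{it}\otimes\omega^{it})$ form a continuous unitary group in $F\cB^\infty F$, and $U_tn=\sigma_t^\omega(n)U_t$ for $n\in N$. Fix a faithful normal state $\nu$ on $B^\infty$. Then $U_t(\nu^{-it}\otimes\omega^{-it})$ commutes with $N$. So it lies in $B^\infty$, where it defines a generalized cocycle for $\sigma^\nu$ with support $F$. By (T2), there is a weight $\mu$ on $B^\infty$ with support $F$ such that $U_t=\mu^{it}\otimes\omega^{it}$. From \eqref{unital intertwiner} and the definition of $U_t$, we get
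$$\psi^{it}V=V\mu^{it}\qquad\text{and}\qquad\sigma_t^\mu(\Theta(a))=\Theta(\sigma_t^\psi(a))\quad(a\in A).$$
Here $\psi$ is regarded as a state on $M^\infty$ supported on the corner $M$. The weight $\mu$ is finite, because \eqref{unital intertwiner} and \eqref{modular relation} give
$$\varepsilon\mu(F)\leq\mu(V^*V)=\psi(VV^*)\leq1.$$

\medskip\noindent\textbf{Step 4: returning to $B$.}
The projection $1_B\otimes e_{0,0}$ has full central support in $B^\infty$, so there is a nonzero projection $p\leq F$ with $p\precsim1_B\otimes e_{0,0}$ in $B^\infty$. Apply Lemma \ref{comparison lemma} to $\Theta\colon A\to P:=FB^\infty F$, the functionals $\psi|_A$ and $\mu$, and the projection $p$. We get projections $e\in A_\psi$ and $q\in\Theta(A)'\cap P_\mu$, and a nonzero partial isometry $y\in B^\infty$, with
$$yy^*=\Theta(e)q\qquad\text{and}\qquad y^*y\leq1_B\otimes e_{0,0}.$$
Then $x:=Vy$ lies in $eM1_B$. It is nonzero since $E_B(x^*x)\geq\varepsilon y^*y$. The projection $yy^*$ commutes with $\Theta(eAe)$ and with all $\mu^{it}$. Hence $\theta_0:=y^*\Theta(\,\cdot\,)y$ is a $\ast$-homomorphism $eAe\to B$, and $\mu_0:=y^*\mu y\in B_*^+$ satisfies $\mu_0^{it}=y^*\mu^{it}y$ by (T3). For $a\in eAe$ and $t\in\R$,
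$$ax=V\Theta(a)y=x\theta_0(a)\qquad\text{and}\qquad\psi^{it}x=V\mu^{it}y=x\mu_0^{it}.$$
Lemma \ref{criterion} now gives (1) and (2).
\end{proof}

\subsection*{Construction of the conditional expectation}

\begin{Pro}\label{choice of expectation}
If $A\preceq_MB$, there are an expectation $E_A$ onto $A$ and a faithful state $\psi\in M_*$ preserved by $E_A$ for which $(1)$ and $(2)$ hold.
\end{Pro}
\begin{proof}
Let $(e,f,\theta,v)$ be a witness. Replacing $e$ by the support of $\theta$, we may assume that $\theta$ is injective. Take an expectation $E_\theta\colon fBf\to\theta(eAe)$ and a faithful normal state $\psi_A$ on $A$ with $e$ in its centralizer. Put
$$G:=\theta^{-1}\circ E_\theta\circ E_B\colon fMf\to eAe\qquad\text{and}\qquad\mu:=\psi_A\circ G(f\,\cdot\,f).$$
Then $\mu$ comes from a functional on $B$ with support $f$, as in (T4). By (T1), $\sigma^\mu$ leaves $\theta(eAe)$ invariant, and hence also $Q:=\theta(eAe)'\cap fMf$. Apply Lemma \ref{comparison lemma} to $\C\subset Q$, the functional $\mu|_Q$ and the projection $v^*v\in Q$. We get a nonzero partial isometry $y\in Q$ with $yy^*\leq v^*v$ and $y^*y\in M_\mu$. Replacing $v$ by $vy$, we may assume that $v^*v\in M_\mu$.

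Let $w,V,\Theta$ be as in \eqref{amplification}. The projection $r:=VV^*\in1_AM1_A$ commutes with $A$, and $er=vv^*$. Define a normal positive map
$$T\colon1_AM1_A\to A,\qquad T(x):=w\,(G\otimes\id)(V^*xV)\,w^*.$$
It is an $A$-bimodule map, because $aV=V\Theta(a)$, $G\otimes\id$ is a bimodule map along $\theta\otimes\id$, and $w(w^*aw)=aw$ for $a\in A$. Clearly $T(x)=T(rxr)$. Since $w^*T(x)w=(G\otimes\id)(V^*xV)$, the map $T$ is faithful on $rMr$. Since $eV=v$, we have $T(x)=G(v^*xv)$ for $x\in eMe$.

Take any expectation $E_0\colon1_AM1_A\to A$ and put
$$\Phi(x):=T(x)+E_0\big((1_A-r)x(1_A-r)\big)\qquad(x\in1_AM1_A).$$
This is a faithful normal positive $A$-bimodule map. By Lemma \ref{normalization}, there is an expectation $E_A$ onto $A$ with $\Phi\circ E_A=\Phi$. So the faithful functional
$$\psi:=\psi_A\circ\Phi(1_A\,\cdot\,1_A)+(1-1_A)\varphi(1-1_A)$$
is preserved by $E_A$.

We have $r\in M_\psi$, because $\Phi(rx)=T(x)=\Phi(xr)$. We have $e\in M_\psi$, because $\Phi$ is a bimodule map and $e$ centralizes $\psi_A$. Thus $vv^*=er\in M_\psi$. For $x\in vv^*Mvv^*$,
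$$\psi(x)=\psi_A(T(x))=\psi_A(G(v^*xv))=\mu(v^*xv).$$
By \eqref{modular relation}, we obtain $\psi^{it}v=v\mu^{it}$ for all $t$. Divide $\psi$ and $\mu$ by $\psi(1)$ and apply Lemma \ref{criterion}.
\end{proof}

\subsection*{Proof of Theorem \ref{thmA}}

\begin{proof}[Proof of Theorem \ref{thmA}]
The condition $(A,\sigma^\psi)\preceq_M(B,\sigma^\varphi)$ implies $A\preceq_MB$ by definition, so the first part follows from Proposition \ref{choice of expectation}. For the second part, Proposition \ref{key proposition} shows that (3) implies both (1) and (2).

Suppose that (1) or (2) holds, with witness $(e,f,\theta,v)$. Then there are a faithful $\psi'\in M_*^+$ preserved by $E_A$ and a weight $\mu$ on $B$ such that
$$(\psi')^{it}v=v\mu^{it}\qquad(t\in\R).$$
Indeed, in case (1) take $\psi'=\psi$ and apply (T2) to $(u_t)_t$ in $B$. In case (2) take $\mu=\varphi'|_B$.

Since $vv^*\in M_{\psi'}$, the projection $e_0:=s(E_A(vv^*))\leq e$ lies in $A_{\psi'}$, and $v=e_0v$. So $e_0\cA e_0$ is generated by the elements
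$$a\in e_0Ae_0,\qquad e_0n\quad(n\in N),\qquad e_0(\psi')^{it}\otimes\omega^{it}\quad(t\in\R).$$
The partial isometry $v\in\cM$ intertwines them with the elements $\theta(a)$, $1_Bn$ and $\mu^{it}\otimes\omega^{it}$ of $\cB$, respectively. Lemma \ref{witness lemma}, applied to $\cA,\cB\subset\cM$, gives $\cA\preceq_{\cM}\cB$. This is (3).
\end{proof}

{\small
\begin{thebibliography}{HSV16}

\bibitem[BH16]{BH16} R. Boutonnet and C. Houdayer, \textit{Amenable absorption in amalgamated free product von Neumann algebras}. Kyoto J. Math. {\bf 58} (2018), 583--593.

\bibitem[Co72]{Co72} A. Connes, \textit{Une classification des facteurs de type $\rm III$}. Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 6} (1973), 133--252.

\bibitem[CT76]{CT76} A. Connes and M. Takesaki, \textit{The flow of weights on factors of type $\rm III$}. T\^ohoku Math. J. (2) {\bf 29} (1977), 473--575.

\bibitem[FT01]{FT01} T. Falcone and M. Takesaki, \textit{The non-commutative flow of weights on a von Neumann algebra}. J. Funct. Anal. {\bf 182} (2001), 170--206.

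\bibitem[HI15]{HI15} C. Houdayer and Y. Isono, \textit{Unique prime factorization and bicentralizer problem for a class of type $\rm III$ factors}. Adv. Math. {\bf 305} (2017), 402--455.

\bibitem[HI17]{HI17} C. Houdayer and Y. Isono, \textit{Factoriality, Connes' type $\rm III$ invariants and fullness of amalgamated free product von Neumann algebras}. arXiv:1712.01747.

\bibitem[HSV16]{HSV16} C. Houdayer, D. Shlyakhtenko, and S. Vaes, \textit{Classification of a family of non-almost-periodic free Araki--Woods factors}. J. Eur. Math. Soc. {\bf 21} (2019), 3113--3142.

\bibitem[HU15]{HU15} C. Houdayer and Y. Ueda, \textit{Rigidity of free product von Neumann algebras}. Compos. Math. {\bf 152} (2016), 2461--2492.

\bibitem[Is19]{Is19} Y. Isono, \textit{Unitary conjugacy for type $\rm III$ subfactors and W$^*$-superrigidity}. J. Eur. Math. Soc. {\bf 24} (2022), 1679--1721. Statement numbers refer to the February 2019 version, arXiv:1902.01049.

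\bibitem[Is25]{Is25} Y. Isono, \textit{Weak relative Dixmier property and Popa's intertwining technique for type $\rm III$ subfactors}. arXiv:2508.17592.

\bibitem[Ka82]{Ka82} R. V. Kadison, \textit{Diagonalizing matrices}. Amer. J. Math. {\bf 106} (1984), 1451--1468.

\bibitem[Ma23]{Ma23} A. Marrakchi, \textit{Kadison's problem for type $\rm III$ subfactors and the bicentralizer conjecture}. arXiv:2308.15163.

\bibitem[Po01]{Po01} S. Popa, \textit{On a class of type $\rm II_1$ factors with Betti numbers invariants}. Ann. of Math. (2) {\bf 163} (2006), 809--899.

\bibitem[Po03]{Po03} S. Popa, \textit{Strong rigidity of $\rm II_1$ factors arising from malleable actions of w-rigid groups, I}. Invent. Math. {\bf 165} (2006), 369--408.

\bibitem[Ta03]{Ta03} M. Takesaki, \textit{Theory of operator algebras II}. Encyclopaedia of Mathematical Sciences {\bf 125}, Springer, Berlin, 2003.

\bibitem[To59]{To59} J. Tomiyama, \textit{On the projection of norm one in W$^*$-algebras, III}. T\^ohoku Math. J. (2) {\bf 11} (1959), 125--129.

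\bibitem[Va07]{Va07} S. Vaes, \textit{Explicit computations of all finite index bimodules for a family of $\rm II_1$ factors}. Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 41} (2008), 743--788.

\end{thebibliography}
}
\end{document}
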